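\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\td}{\tilde d}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Vol}{Vol}

\title{Witten Deformation on Complete Manifolds\\
-- {\Large Sharp Heat Kernel Expansion and an $L^1$ Local Index Theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
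We study the Witten Laplacian $\Box_{Tf}$ on an arbitrary complete manifold, assuming $|\nabla^2f|\le C(1+|\nabla f|^2)$. We prove a pointwise heat kernel expansion with the optimal order of remainder. It includes the endpoint $\kappa=1$ of the tameness scale of Dai and Yan, and it remains asymptotic up to $T=o(1/t)$. We then show that the local index density converges in $L^1$ under one integrability condition, which involves neither the injectivity radius nor higher derivatives of the curvature or of $f$. When the curvature is $O(1+|\nabla f|^2)$, this condition is equivalent to a trace class property of the heat operator. The proof uses a cancellation in the supertrace that survives collapse. An example on Euclidean space shows that the theory fails for every $\kappa>1$. As an application, the heat trace has a complete small-time expansion for every nondegenerate quasi-homogeneous Landau-Ginzburg model.
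\end{abstract}

\section{Introduction}
\subsection{Overview}

Witten \cite{Wi} attached to a smooth function $f$ on a Riemannian manifold the differential $d_{Tf}=d+T\,df\wedge$ and its Laplacian $\Box_{Tf}$. On non-compact manifolds, the spectral theory of this operator underlies the analytic approach to Landau-Ginzburg models \cite{Fan,DY1}. Fan and Fang \cite{FF} constructed its heat kernel for quasi-homogeneous polynomials, with a restriction on the weights.

The closest earlier work is that of Dai and Yan \cite{DY2}. They obtained a pointwise expansion of the heat kernel for $T\le t^{-1/2}$, with a remainder that decays in the parabolic distance of Li and Yau \cite{LY}. For $tT^2=1$ they deduced a heat trace expansion and a local index theorem. They make three assumptions:
\begin{enumerate}
\item the manifold has bounded geometry;
\item $|\nabla^mf|=O(|\nabla f|^{(m-1)\kappa+1})$ at infinity for all $m$, with some $\kappa<1$;
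\item the volume of $\{|\nabla f|^2<\lambda\}$ grows polynomially in $\lambda$.
\end{enumerate}
For the leading term of the expansion and for scalar Schr\"odinger operators, such assumptions have since been relaxed in \cite{DY3,BDY} in order to prove Weyl laws. As far as we know, this has not been done for the higher terms or for the index density.

In this paper we remove the first assumption, extend the second to its exact range $\kappa\le1$, and replace the third by a sharp condition. For the local index theorem, the only derivative bound that we retain is the one on the Hessian.

The expansion uses the parametrix of \cite{FF,DY2}, but we do not iterate convolutions. We prove an upper bound for the heat kernel by the weighted method of Gaffney and Davies \cite{Da}. We then interpolate it with an unweighted error estimate of high order. As in \cite{BDY}, the geometry enters only through local scales.

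The local index theorem needs a different idea, because the expansion gives no information where the injectivity radius is smaller than $\sqrt t$. There every short geodesic loop contributes to the heat kernel. We show that a loop with holonomy $U$ contributes to the supertrace a factor comparable at most to the product of the singular values of $1-U$, each increased by $\sqrt t$. On the other hand, the loop stays short only on a set whose volume is inversely proportional to that product. The two effects cancel. The filtration that we use goes back to Patodi and Getzler \cite{Pa,Ge}, and the role of $\det(1-U)$ is familiar from probabilistic proofs of the Gauss-Bonnet-Chern theorem \cite{Hs}.

\subsection{Notations and Assumptions}

Throughout, $(M,g)$ is a connected complete Riemannian manifold of dimension $n$, and $f$ is a smooth real function. We write $R$ for the curvature tensor, with $R_{ijij}$ the sectional curvature, and we put
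\[V=|\nabla f|^2,\qquad w=(1+V)^{1/2},\qquad v(x,\rho)=\Vol B(x,\rho).\]
Bounded geometry means that the injectivity radius has a positive lower bound and that each $\nabla^iR$ is bounded.

\begin{defn}
For $\kappa\in[0,1]$, the function $f$ is $\kappa$-tame if $|\nabla^2f|\le C_0w^{1+\kappa}$ on $M$ for some $C_0>0$. It is tame if it is $1$-tame. For $\kappa\geq0$, the triple $(M,g,f)$ is $\kappa$-regular if $M$ has bounded geometry and $|\nabla^idf|=O(w^{1+i\kappa})$ for each $i\ge1$.
\end{defn}

Tameness is the Hessian part of the well tame condition of \cite{DY1}. The triples treated in \cite{DY2} are $\kappa$-regular with $\kappa<1$.

\begin{defn}
The curvature scale $r(x)$ is the largest $r\le1$ such that $|R|\le r^{-2}$ on $B(x,r)$. The regularity scale $\ell_m(x)$ is the largest $\ell\le1$ such that $\inj(x)\ge\ell$ and, on $B(x,\ell)$,
\[|\nabla^iR|\le\ell^{-i-2}\quad(0\le i\le m),\qquad|\nabla^idf|\le\ell^{-i}w(x)\quad(1\le i\le m).\]
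The critical exponent of $f$ is
\[s_f=\inf\{s>0:I(s)<\infty\}\in[0,\infty],\qquad I(s)=\int_M\frac{e^{-sV(x)}}{v(x,r(x))}\,dx.\]
\end{defn}

Both scales are positive, and $r$ is $1$-Lipschitz. With bounded geometry, $I(s)$ is comparable to $\int_Me^{-sV}$. In particular the assumptions of \cite{DY2} imply $s_f=0$.

\subsection{Main Results}

Let $K_{Tf}(t,x,y):\Lambda^*T_x^*M\to\Lambda^*T_y^*M$ be the heat kernel of $\Box_{Tf}$. The parabolic distance is
\[\td_T(t,x,y)=\inf_c\int_0^t\Big(\tfrac14|c'|^2+T^2V(c)\Big)ds,\]
where $c$ runs over the curves from $x$ to $y$. For $d(x,y)<\inj(x)$, let $\bar V(x,y)$ be the mean of $V$ on the minimal geodesic $[x,y]$. Put
\[K^k_{Tf}=\cE\sum_{j=0}^kt^j\Theta_{T,j},\qquad \cE=(4\pi t)^{-n/2}e^{-d(x,y)^2/4t-tT^2\bar V(x,y)},\]
where $\Theta_{T,j}=\sum_{l\le4j/3}T^l\Theta_{l,j}$ are the coefficients of \cite{DY2}, recalled in Section \ref{s:par}. Finally, set
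\[\eta=\max\{tT,\ t^{(1-\kappa)/2}T^{-\kappa}\},\qquad\nu_k=\Big\lceil\frac{2(k+1)}3\Big\rceil .\]
One always has $\eta\geq\sqrt t$, with equality when $tT^2=1$.

\begin{thm}\label{t:point}
Let $f$ be $\kappa$-tame with $0\le\kappa\le1$. Let $k\ge0$ and $a\in(0,1)$.
\begin{enumerate}
\item[(a)] There are $m=m(n,k,a)$, and $\eta_0,C>0$ depending only on $n,k,a,C_0$, with the following property. If $\eta\le\eta_0$, if $\ep:=\max\{\sqrt t,tT\}/\ell_m(x)\le1$, and if $d(x,y)\le\frac12\ell_m(x)$, then
\[\big|K_{Tf}-K^k_{Tf}\big|(t,x,y)\le C\,t^{-n/2}\,\ep^{\nu_k}\,e^{-a\td_T(t,x,y)}.\]
\item[(b)] Let $(M,g,f)$ be $\kappa$-regular, and let $\tau\in(0,\infty)$ be a lower bound for the injectivity radius. There are $\eta_0,C>0$ such that, for $\eta\le\eta_0$ and $d(x,y)\le\frac12\tau$,
\[\big|K_{Tf}-K^k_{Tf}\big|(t,x,y)\le C\,t^{-n/2}\,\eta^{\nu_k}\,e^{-a\td_T(t,x,y)}.\]
\end{enumerate}
\end{thm}

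\begin{rem}
The exponent $\nu_k$ is attained for every $k$, and the condition $tT\to0$ is needed for the expansion to be asymptotic. See Section \ref{s:mehler}. The same example shows that the remainder printed in the arXiv version of \cite[Theorem 1.1]{DY2} is too small for large $k$. When the powers of $T$ in that argument are recounted, it gives $t^{-n/2}\eta^{2(k+1)/3}$, for $\kappa<1$ and $T\le t^{-1/2}$.
\end{rem}

We now couple the parameters by $t=h^2$ and $T=1/h$. We write $H_h=h^2\Box_{f/h}$, and $K_h(x,y)$ for the kernel of $e^{-H_h}$. Put $a_i(x)=\sum_{2j-l=i}\Theta_{l,j}(x,x)$, which is a finite sum.

\begin{thm}\label{t:trace}
Let $f$ be tame, and fix an integer $N\ge n$ and $a\in(0,1)$. There is $m=m(n,N,a)$ such that, if $\int_M\ell_m^{-N}e^{-aV}<\infty$, then $e^{-H_h}$ is of trace class for small $h$ and
\[\int_M\Big|K_h(x,x)-(4\pi h^2)^{-n/2}e^{-V(x)}\sum_{i<N}h^ia_i(x)\Big|\,dx=O(h^{N-n}).\]
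\end{thm}

For example, a $1$-regular triple with $\int_Me^{-aV}<\infty$ for some $a<1$ has a complete heat trace expansion in every degree.

To state the index theorem, give $\bigoplus_p\Lambda^p\otimes\Lambda^p$ the commutative product obtained by wedging in each factor. Let $\int^B$ denote the coefficient of $e^1\wedge\dots\wedge e^n\otimes e^1\wedge\dots\wedge e^n$. Put
\[\tilde R=\sum_{i<j,\,k<l}R_{ijkl}\,e^i\wedge e^j\otimes e^k\wedge e^l,\qquad\tilde\nabla^2f=\sum_{i,j}\nabla^2_{ij}f\,e^i\otimes e^j,\]
\[e_f=\pi^{-n/2}e^{-V}\int^B\exp\Big(\tfrac12\tilde R+\tilde\nabla^2f\Big).\]
This is the Mathai-Quillen density \cite{MQ} of $\nabla f$, which appears in \cite{BZ,DY2} with other sign conventions. We write $\tr_s$ for the pointwise supertrace and $\ind\Box_{Tf}$ for the alternating sum of the dimensions of the kernels. We also put $c_f=\limsup_{x\to\infty}|\nabla^2f|/V$, with $c_f=0$ if $M$ is compact.

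\begin{thm}[Local index theorem]\label{t:index}
Let $f$ be tame.
\begin{enumerate}
\item[(a)] If $s_f<1$, then $e^{-H_h}$ is of trace class for small $h$, the density $e_f$ is integrable, and
\[\lim_{h\to0}\int_M\big|\tr_sK_h(x,x)-e_f(x)\big|\,dx=0.\]
Consequently $\ind\Box_{Tf}=\int_Me_f$ for all $T>nc_f$.
\item[(b)] Suppose that $|R|=O(1+V)$. For small $h$, the operator $e^{-bH_h}$ is of trace class if $b>s_f$, and it is not if $0<b<s_f$.
\end{enumerate}
\end{thm}

Thus, when $|R|=O(1+V)$, the hypothesis of (a) says exactly that $e^{-bH_h}$ is of trace class for some $b<1$ and all small $h$. Part (a) applies to $f=|x|\ln|x|$ near infinity in $\R$, an example excluded in \cite{DY2}. It also applies to a finite volume hyperbolic manifold with $f=\rho\ln\rho$ in the cusps, where $\rho$ is the depth in the cusp. In that case Theorem \ref{t:trace} does not apply.

Neither tameness nor the condition $s_f<1$ can be relaxed in the obvious way.

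\begin{thm}\label{t:sharp}
\begin{enumerate}
\item[(a)] On the hyperbolic plane there is a $0$-regular $f$ with $s_f=1$ such that $e_f$ is integrable and $\int e_f=\frac12$.
\item[(b)] On Euclidean $\R^n$, $n\ge7$, there is a function $f$ with $|\nabla f(x)|\ge c|x|$ and
\[|\nabla^mf|\le C_m\,w^m\ln^{m+2}(2+V)\qquad(m\ge2),\]
such that $0$ lies in the essential spectrum of $\Box_{Tf}$ for every $T>0$.
\end{enumerate}
\end{thm}

The triple in (b) is $\kappa$-regular for every $\kappa>1$, and $s_f=0$. Its heat operator is not compact and its index is undefined. The estimate of Theorem \ref{t:point}(b) fails for it as well, since that estimate would make the heat kernel integrable on the diagonal. So $\kappa\le1$ is the whole range. We do not know the least dimension in which such examples exist.

In Section \ref{s:LG} we keep $T$ fixed and obtain a complete heat trace expansion for all strongly tame polynomials.

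\section{Trace Class Estimates}

\subsection{Review of the Witten Laplacian}

By completeness, $D_T=d_{Tf}+d_{Tf}^*$ and its square $\Box_{Tf}\ge0$ are essentially self-adjoint \cite{Ch}. Let $\Delta$ be the Hodge Laplacian and $E_{ij}=e^i\wedge\iota_{e_j}$. Then
\begin{equation}\label{e:weitz}
\begin{gathered}
\Box_{Tf}=\Delta+TL+T^2V,\qquad\Delta=\nabla^*\nabla+\cR,\\
L=\sum\nabla^2_{ij}f\,(2E_{ij}-\delta_{ij}),\qquad\cR=-\sum R_{ijkl}E_{ij}E_{kl}.
\end{gathered}
\end{equation}
In particular $|L|\le n|\nabla^2f|$.

By \emph{normalizing} we mean replacing $(g,f)$ by $(g/t,Tf)$. This turns $t^{n/2}K_{Tf}$, $t^{n/2}K_{Tf}^k$ and $\td_T$ at time $t$ into the same objects with $t=T=1$. We then drop the subscripts. The potential $V$ becomes $tT^2V$. Since $w^2\le\max\{1,(tT^2)^{-1}\}(1+tT^2V)$, we have
\begin{equation}\label{e:scale}
t^{(i+1)/2}\,T\,w^{1+i\kappa}\le\eta^i(1+tT^2V)^{(1+i\kappa)/2}\qquad(i\ge1).
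\end{equation}
Hence a $\kappa$-tame function satisfies, after normalizing,
\begin{equation}\label{e:H}
|\nabla^2f|\le\delta w^2,\qquad\text{and so}\qquad|dw|\le\delta w^2,
\end{equation}
with $\delta=C_0\eta$. We always assume $n\delta\le\frac14$, and we put $\theta=1-n\delta$. Then
\begin{equation}\label{e:form}
\Box\ge\Delta+\theta V-1
\end{equation}
as quadratic forms. No curvature bound is needed here, because we keep the Hodge Laplacian $\Delta\ge0$ intact.

\begin{lem}\label{l:weight}
Assume \eqref{e:H}. Let $\psi$ be bounded and Lipschitz on $[0,1]\times M$, with $\partial_s\psi+|d\psi|^2\le\theta V$ almost everywhere. Then $\|e^{\psi(s)}e^{-s\Box}e^{-\psi(0)}\|\le e^s$ for $0\le s\le1$.
\end{lem}

\begin{proof}
For $u=e^{-s\Box}u_0$, inequality \eqref{e:form} gives
\[\operatorname{Re}\langle Du,D(e^{2\psi}u)\rangle=\|D(e^\psi u)\|^2-\big\||d\psi|e^\psi u\big\|^2\ge\int_M(\theta V-1-|d\psi|^2)e^{2\psi}|u|^2.\]
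Therefore $\frac d{ds}\|e^\psi u\|^2\le2\|e^\psi u\|^2$.
\end{proof}

\subsection{Mean Value Inequality}\label{s:lift}

Suppose that $|R|\le1$ on $B(p,1)$. For $s\le1$, let $\cB_s\subset T_pM$ be the ball of radius $s$, with the metric pulled back by $\pi=\exp_p$. We use the following standard facts \cite{BK,CGT}. This metric is uniformly equivalent to the Euclidean one. Two points of $\cB_s$ are joined by a unique geodesic in $\cB_s$, which is minimizing and depends smoothly on its endpoints. A curve from $\pi(X)$ of length less than $1-|X|$ has a unique lift starting at $X$.

Let $N_s=\#(\pi^{-1}(p)\cap\cB_s)$. Let $x\in B(p,s)$ and $s+s'\le1$. Lifting a minimal geodesic between $p$ and $x$ gives
\begin{equation}\label{e:count}
\#(\pi^{-1}(x)\cap\cB_{s+s'})\ge N_{s'},\qquad\#(\pi^{-1}(x)\cap\cB_{s'})\le N_{s+s'}.
\end{equation}
Thus $N_{1/2}\,v(p,\frac12)\le\Vol\cB_1$ and $\Vol\cB_{s/2}\le N_s\,v(p,\frac s2)$. By the Bishop-Gromov inequality,
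\begin{equation}\label{e:N}
c\,s^n\le N_s\,v(p,1)\le C\qquad(0<s\le\tfrac12).
\end{equation}

\begin{lem}\label{l:mean}
Let $|R|\le\rho^{-2}$ on $B(p,\rho)$. Let $u$ be a section of a Hermitian bundle with metric connection $\nabla$. Suppose that, on $[s_0-\rho^2,s_0]\times B(p,\rho)$,
\[(\partial_s+\nabla^*\nabla+W)u=\nabla^*(b_1u)+b_2\nabla u+b_3u,\]
where $W\ge0$ is a function and $\rho|b_1|+\rho|b_2|+\rho^2|b_3|\le A$. Then
\[|u(s_0,p)|^2\le\frac{C(n,A)}{v(p,\rho)}\ \sup_{s_0-\rho^2\le s\le s_0}\int_{B(p,\rho)}|u(s)|^2.\]
\end{lem}

\begin{proof}
Scale to $\rho=1$ and put $\varphi=|u|^2$. The term $-2|\nabla u|^2$ in $(\partial_s+\Delta)\varphi$ absorbs the terms containing $\nabla u$. Hence $(\partial_s+\Delta)\varphi\le d^*(\varphi Z)+C\varphi$, where $|Z|\le2A$. On $\cB_{1/4}$, the function $\pi^*\varphi$ is therefore a nonnegative subsolution of a uniformly parabolic divergence form equation with bounded coefficients. Moser's local maximum estimate (see \cite{AS} and \cite[Chapter VI]{Li}) bounds $\varphi(s_0,p)$ by the integral of $\pi^*\varphi$ over $[s_0-1,s_0]\times\cB_{1/4}$. Now apply \eqref{e:count} and \eqref{e:N}.
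\end{proof}

Let $k(t,x,y)$ be the kernel of a semigroup $e^{-tP}$. Suppose that the heat equations of $P$ and $P^*$ have the above form on $B_x=B(x,\rho_x)$ and $B_y=B(y,\rho_y)$, and that $\rho_x^2+\rho_y^2<t$. Applying the lemma once in each variable gives
\begin{equation}\label{e:two}
|k(t,x,y)|\le\frac C{\sqrt{v(x,\rho_x)v(y,\rho_y)}}\ \sup_{t-\rho_x^2-\rho_y^2\le s\le t}\|1_{B_y}e^{-sP}1_{B_x}\|.
\end{equation}

\subsection{The Critical Exponent}

The operator $H_h$ is the normalized Witten Laplacian for $(t,T)=(h^2,1/h)$. Its potential is $V$, and $\delta=C_0h$. The next two propositions prove Theorem \ref{t:index}(b).

\begin{prop}\label{p:tail}
Let $f$ be tame. If $b>s_f$, then $\Tr e^{-bH_h}=O(h^{-n})$ as $h\to0$. If $s_f<1$, then for each $\lambda>0$ there is $c>0$ with
\[\int_{\{V\ge\lambda/h\}}\tr K_h(x,x)\,dx=O(e^{-c/h}).\]
\end{prop}

\begin{proof}
Choose $a\in(s_f,b)$, and take $h$ so small that $b\theta\ge a$. Apply \eqref{e:two} to $\Delta\geq0$ with radius a small multiple of $hr(x)$. With the Bishop-Gromov inequality, this gives $\tr e^{-bh^2\Delta}(x,x)\le Ch^{-n}/v(x,r(x))$.

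The Golden-Thompson inequality \cite[Chapter 8]{Si} states that $\Tr e^{-(A+B)}\le\Tr(e^{-B/2}e^{-A}e^{-B/2})$ for self-adjoint $A,B\ge0$ with essentially self-adjoint sum. It applies to $h^2\Delta+\theta V$ by \cite{Ch}. Together with \eqref{e:form} and the min-max principle, it yields
\[\Tr e^{-bH_h}\le e^b\int_M\tr e^{-bh^2\Delta}(x,x)\,e^{-aV}dx\le Ch^{-n}I(a).\]

Now let $s_f<b<1$, and put $\beta=\frac12\min\{V,1/(4\delta)\}$. In the normalized metric, $|d\beta|\le\sqrt V\,\delta w^2\le\frac12\sqrt V$ wherever $V<1/(4\delta)$. So $\psi=s\beta$ is admissible in Lemma \ref{l:weight}. If $\chi$ is the indicator of $\{V\ge\lambda/h\}$, it follows that $\|\chi e^{-(1-b)H_h}\|\le Ce^{-c/h}$. Finally, $\Tr(\chi e^{-H_h})\le\|\chi e^{-(1-b)H_h}\|\Tr e^{-bH_h}$.
\end{proof}

\begin{prop}
Let $f$ be tame, $|R|=O(w^2)$ and $0<b<s_f$. Then $\Tr e^{-bH_h}=\infty$ for small $h$.
\end{prop}

\begin{proof}
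Choose $a\in(b,s_f)$ and $\sigma>0$ with $b(1+2\sigma)<a(1-\sigma)$. The function $1/w$ is $C_0$-Lipschitz. So if $\varrho=c/w$ with $c$ small, then $r\ge20\varrho$, and $w^2/w(x)^2$ lies in $[1-\sigma,1+\sigma]$ on $B(x,5\varrho(x))$. Choose disjoint balls $B(p_i,\varrho_i)$, with $\varrho_i=\varrho(p_i)$, whose fivefold enlargements cover $M$. For $x\in B(p_i,5\varrho_i)$ we have $B(x,r(x))\supset B(p_i,5\varrho_i)$. Hence
\[\infty=I(a)\le e^a\sum_ie^{-a(1-\sigma)w(p_i)^2}.\]
Let $u_i$ be the function $(\varrho_i-d(p_i,\cdot))_+$, normalized in $L^2$. Volume doubling gives $\|du_i\|^2\le C\varrho_i^{-2}$. Thus $\langle H_hu_i,u_i\rangle\le(1+\sigma+Ch)w(p_i)^2$. The $u_i$ are orthonormal, so Jensen's inequality gives $\Tr e^{-bH_h}\ge\sum_ie^{-b\langle H_hu_i,u_i\rangle}=\infty$ for small $h$.
\end{proof}

\section{The Parametrix}\label{s:par}

We recall the construction of \cite{FF,DY2}. Use normal coordinates $y$ centered at $x$, and the frame obtained by radial parallel transport. Let $\Gamma$ be the connection form and $G=\det(g_{ij})$. Put $\Theta_{T,0}=G^{-1/4}\operatorname{Id}$, and $\Theta_{T,j}=0$ for $j<0$. For $j\geq1$ define
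\begin{gather}
\Theta_{T,j}(y)=-G^{-1/4}(y)\int_0^1s^{j-1}(G^{1/4}Q_j)(sy)\,ds,\label{e:rec}\\
Q_j=(\Delta+TL)\Theta_{T,j-1}+T^2\big(2\nabla_{\nabla\bar V}-(\Delta\bar V)\big)\Theta_{T,j-2}-T^4|\nabla\bar V|^2\Theta_{T,j-3}.\label{e:Q}
\end{gather}
The identity $\bar V+y\cdot\partial_y\bar V=V$ and a direct computation give
\begin{equation}\label{e:res}
(\partial_t+\Box_{Tf})K^k_{Tf}=\cE\sum_{j=k+1}^{k+3}t^{j-1}Q_j',
\end{equation}
where $Q'_j$ is obtained from $Q_j$ by omitting the $\Theta_{T,i}$ with $i>k$.

Let $\ep,A>0$. We call the segment $[x,y]$ \emph{$(\ep,A)$-regular} to order $m$ if, at each of its points and for $|\alpha|\le m$,
\[|\partial^\alpha g_{ij}|+|\partial^\alpha g^{ij}|\le C\ep^{|\alpha|},\qquad|\partial^\alpha\Gamma|\le C\ep^{|\alpha|+1},\qquad|\partial^\alpha df|\le CA\ep^{|\alpha|}.\]
Suppose that $\inj(x)\ge\ell\ge1/\ep$, and that $|\nabla^iR|\le\ell^{-i-2}$ on $B(x,\ell)$ for $i\le m+2$. Then the first two bounds hold on that ball \cite{Ei}.

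\begin{lem}\label{l:coef}
The degree of $\Theta_{T,j}$ in $T$ is at most $4j/3$. If $[x,y]$ is $(\ep,A)$-regular to a sufficiently high order, depending on $j$ and $\alpha$, then
\[|\partial^\alpha\Theta_{l,j}(x,y)|\le C\ep^{|\alpha|+2j-l}A^l.\]
The coefficients of $T^l$ in $Q_j$ and $Q_j'$ satisfy the same bound. In each case $2j-l\ge\lceil2j/3\rceil$.
\end{lem}

\begin{proof}
Each of the three terms in \eqref{e:Q} raises the degree in $T$ by at most $\frac43$ times the shift in $j$. This proves the first and last claims.

Along the segment, $|\partial^\alpha L|\le CA\ep^{|\alpha|+1}$ and $|\partial^\alpha\bar V|\le CA^2\ep^{|\alpha|}$. Assume the estimate for indices less than $j$. The coefficient of $T^l$ in $Q_j$ is
\[\Delta\Theta_{l,j-1}+L\Theta_{l-1,j-1}+\big(2\nabla_{\nabla\bar V}-(\Delta\bar V)\big)\Theta_{l-2,j-2}-|\nabla\bar V|^2\Theta_{l-4,j-3}.\]
Each term is $O(\ep^{2j-l}A^l)$, and each derivative contributes a further factor $\ep$. Differentiating \eqref{e:rec} under the integral completes the induction.
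\end{proof}

\section{Parabolic Distance and the Heat Kernel Expansion}

Unless stated otherwise, the triple in this section is normalized and satisfies \eqref{e:H}. We abbreviate $\td=\td(1,x,y)$.

\subsection{An Upper Bound}

\begin{lem}\label{l:osc}
Let $c:[0,1]\to M$ have action $S=\int_0^1(\frac14|c'|^2+V)\,ds$. Then
\[\max_cw^2\le(1+S)e^{2\delta(1+S)}.\]
Consequently, if $N,\sigma>0$ and $2\delta N\le\sigma$, then
\begin{equation}\label{e:absorb}
\max_cw^N\le C_{N,\sigma}e^{\sigma S},\qquad w(x)^N+w(y)^N\le C_{N,\sigma}e^{\sigma\td}.
\end{equation}
Moreover, for every $\sigma>0$,
\begin{equation}\label{e:lower}
1+\td\ge\min\{e^{-2\sigma}w(x)^2,\ \sigma/\delta\}.
\end{equation}
\end{lem}

\begin{proof}
We have $\min_cw^2\le1+S$. Also $|\frac d{ds}\ln w|\le\delta w|c'|\le\delta(w^2+\frac14|c'|^2)$, whose integral is $\delta(1+S)$. This proves the first claim, and \eqref{e:absorb} follows. For \eqref{e:lower}, distinguish the cases $\delta(1+S)\le\sigma$ and $\delta(1+S)>\sigma$.
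\end{proof}

\begin{prop}\label{p:upper}
Let $a<1$. There are $\delta_0,C>0$, depending only on $n$ and $a$, with the following property. Suppose that $\delta\le\delta_0$, and that $r_z\le1$ and $|R|\le r_z^{-2}$ on $B(z,r_z)$ for $z=x,y$. Then
\[|K(1,x,y)|\le\frac{Ce^{-a\td}}{\sqrt{v(x,r_x)v(y,r_y)}}.\]
\end{prop}

\begin{proof}
The function $\phi(s,z)=\td(s,x,z)$ is locally Lipschitz for $s>0$; compare \cite{LY}. Indeed, for $(s,z)$ in a compact set, minimizers stay in a compact set, and they have bounded speed because $\frac14|c'|^2-V$ is constant along them. Extending a minimizer by a short segment of velocity $2\nabla\phi$ shows that $\partial_s\phi+|d\phi|^2\le V$ at points of differentiability.

Put $\rho_z=\sigma r_z/w(z)$, where $\sigma\le\frac14$. By \eqref{e:H}, $w\le2w(z)$ on $B(z,\rho_z)$. So Lemma \ref{l:mean} applies on these balls, and $\td(\rho_z^2,z,\cdot)\le1$ there. Let
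\[\psi(s,z)=\theta\min\{\phi(s+\rho_x^2,z),\ \td\}.\]
This function is constant outside a compact set, so it is admissible in Lemma \ref{l:weight}. Also $\psi(0,\cdot)\le1$ on $B(x,\rho_x)$.

Let $1-\rho_x^2-\rho_y^2\le s\le1$ and $z\in B(y,\rho_y)$. Then $s'=s+\rho_x^2+\rho_y^2$ lies in $[1,1+2\sigma^2]$. Reparametrizing and concatenating curves gives
\[\td\le s'\,\td(s',x,y)\le(1+2\sigma^2)\big(\phi(s+\rho_x^2,z)+1\big).\]
Lemma \ref{l:weight} and \eqref{e:two} now yield
\[|K(1,x,y)|\le C\big(v(x,\rho_x)v(y,\rho_y)\big)^{-1/2}e^{-\theta\td/(1+2\sigma^2)}.\]
Choose $\sigma$ and $\delta_0$ so that $\theta/(1+2\sigma^2)\geq(1+a)/2$. By the Bishop-Gromov inequality, $v(z,\rho_z)\ge c\,w(z)^{-n}v(z,r_z)$. The powers of $w$ are absorbed by \eqref{e:absorb}.
\end{proof}

Return for a moment to the original metric, with $(t,T)=(h^2,1/h)$. Combining the proposition with \eqref{e:lower}, we find for each $a<1$ a number $\lambda>0$ such that, for small $h$ and $V(x)\le\lambda/h$,
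\begin{equation}\label{e:near}
\td_{1/h}(h^2,x,x)\ge aV(x)-1,\qquad\tr K_h(x,x)\le\frac{Ce^{-aV(x)}}{v(x,\min\{h,r(x)\})}.
\end{equation}

\subsection{Proof of Theorem \ref{t:point}}

\emph{Part (a).} Choose $a'<1$ and $\sigma\in(0,1)$ with $(1-\sigma)a'>a$, and $a'\geq\frac12$. Choose $k'\ge\max\{k,n\}$ with $\sigma\nu_{k'}\ge\nu_k$. Take $m$ large enough for Lemma \ref{l:coef} with $j\le k'+3$ and $|\alpha|\le1$. Finally take $\eta_0$ small enough for Proposition \ref{p:upper} and for the finitely many uses of \eqref{e:absorb} below.

Normalize, and put $\ell=\ell_m(x)/\sqrt t\ge1/\ep$. On $B(x,\ell)$ we then have $|\nabla^iR|\le\ell^{-i-2}$, and $|\nabla^idf|\le\ep^iw(x)$ for $i\ge1$. Condition \eqref{e:H} is preserved if we normalize again at a time $s\le1$. So Proposition \ref{p:upper} gives
\begin{equation}\label{e:gauss}
|K(s,z,z')|\le Cs^{-n/2}e^{-a'\td(s,z,z')}\le Cs^{-n/2}e^{-d(z,z')^2/8s}
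\end{equation}
for $s\le1$ and $z,z'$ within distance $\ell/2$ of $x$.

The segment $[x,y]$ is $(\ep,\bar w)$-regular, where $\bar w=\max_{[x,y]}w$. Also $\cE(1,x,y)=(4\pi)^{-n/2}e^{-S}$, where $S\ge\td$ is the action of this segment. Lemma \ref{l:coef} and \eqref{e:absorb} therefore give
\begin{equation}\label{e:terms}
|\cE\,\Theta_{1,j}|(1,x,y)\le C\ep^{\lceil2j/3\rceil}e^{-a'\td}\qquad(j\le k'),
\end{equation}
where in this formula $\Theta_{1,j}$ means $\Theta_{T,j}$ at $T=1$.

We claim that, for some $C'=C'(k')$,
\begin{equation}\label{e:crude}
|K-K^{k'}|(1,x,y)\le C\ep^{\nu_{k'}}w(x)^{C'}.
\end{equation}
If $d(x,y)\ge1/(4\ep)$, then $\td\ge1/(64\ep^2)$, and the claim follows from \eqref{e:gauss} and \eqref{e:terms}. Otherwise take a radial cutoff $\chi$, equal to $1$ on $B(x,1/(4\ep))$ and supported in $B(x,1/(2\ep))$, with $|\nabla^i\chi|\le C\ep^i$ for $i\le2$. On its support $w\le2w(x)$. Put $F(s,z)=(\partial_s+\Box)(\chi(z)K^{k'}(s,x,z))$. By \eqref{e:res} and Lemma \ref{l:coef}, for $s\le1$,
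\[|F|\le Cw(x)^{C'}\Big(s^{k'-n/2}\ep^{\nu_{k'}}+s^{-n/2-1}e^{-1/(64s\ep^2)}\Big)\le Cw(x)^{C'}\ep^{\nu_{k'}}.\]
The section $\chi K^{k'}$ has compact support and tends to the delta section at $x$ as $s\to0$. Duhamel's formula gives
\[(K^{k'}-K)(1,x,y)=\int_0^1\!\!\int_MK(1-s,z,y)F(s,z)\,dz\,ds.\]
By \eqref{e:gauss}, the integral of $|K(1-s,z,y)|$ over $\operatorname{supp}\chi$ is bounded. This proves \eqref{e:crude}.

By \eqref{e:gauss} and \eqref{e:terms} we also have $|K-K^{k'}|\le Ce^{-a'\td}$. Take the geometric mean of this bound and \eqref{e:crude}, and then use \eqref{e:absorb}:
\[|K-K^{k'}|\le C\ep^{\sigma\nu_{k'}}w(x)^{\sigma C'}e^{-(1-\sigma)a'\td}\le C\ep^{\nu_k}e^{-a\td}.\]
The difference $K^{k'}-K^k$ obeys the same bound, by \eqref{e:terms}.

\medskip
\emph{Part (b).} Fix $a'\in(a,1)$, and take $m$ from part (a) for $a'$. In the original metric $|dw|\le Cw^{1+\kappa}$, so $w$ changes by at most a factor of $2$ on $B(x,cw(x)^{-\kappa})$. Hence $\ell_m\ge cw^{-\kappa}$. After normalizing, this gives $\ep\le C\eta\,w(x)$. If $\ep\le1$ and $d(x,y)\le\ell/2$, the result follows from part (a) and \eqref{e:absorb}.

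In the remaining cases $1\le C\eta\,w(x)(1+d(x,y))$. Since $\td\ge d(x,y)^2/4$, estimate \eqref{e:absorb} gives $e^{-(a'-a)\td}\le C\eta^{\nu_k}$. It is therefore enough to bound $K$ and $K^k$ separately by $Ce^{-a'\td}$. For $K$ this is Proposition \ref{p:upper}. Under bounded geometry, $g_{ij}$, $g^{ij}$ and $\Gamma$ have uniformly bounded derivatives in normal coordinates of radius $\tau/2$. So, by \eqref{e:scale}, the normalized segment $[x,y]$ is $(1,\bar w^{m+1})$-regular. The proof of \eqref{e:terms} then gives the bound for $K^k$. \qed

\subsection{Proof of Theorem \ref{t:trace}}

We work in the original metric. Choose $k$ with $\nu_k\ge N$, and $a'\in(a,1)$. Take $m$ from Theorem \ref{t:point}(a) for $k$ and $a'$, and write $\ell=\ell_m(x)$. Since $v(x,r(x))\ge c\ell^n\geq c\ell^N$, we have $s_f\le a<1$. Lemma \ref{l:coef} gives
\begin{equation}\label{e:diag}
|\Theta_{l,j}(x,x)|\le C\ell^{-(2j-l)}w(x)^l,\qquad|a_i(x)|\le C\ell^{-i}w(x)^{2i}.
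\end{equation}
Choose $\lambda$ so that \eqref{e:near} holds with $a/a'$ in place of $a$. We claim that, on $\{V\le\lambda/h\}$, the integrand in the theorem is at most
\[Ch^{-n}(h/\ell)^Ne^{-aV}.\]
If $h\le\ell$, this follows from Theorem \ref{t:point}(a) and \eqref{e:near}. Here \eqref{e:diag} controls the terms of $K^k$ with $2j-l\ge N$. If $h>\ell$, then \eqref{e:near} gives $|K_h(x,x)|\le C\ell^{-n}e^{-aV}$, which is enough because $N\ge n$. In this case each subtracted term also satisfies the claimed bound, by \eqref{e:diag}.

On $\{V>\lambda/h\}$ the kernel contributes $O(e^{-c/h})$, by Proposition \ref{p:tail}. So do the subtracted terms, since $|a_i|e^{-V}\le Ce^{-c/h}\ell^{-N}e^{-aV}$ there. \qed

\section{The Local Index Theorem}

\subsection{Two Lemmas on Holonomy}

Let $A$ be an $n\times n$ matrix with singular values $\sigma_i(A)$. For $b>0$ put
\[\Pi_b(A)=\prod_{i=1}^n(\sigma_i(A)+b).\]
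Singular values are $1$-Lipschitz in the operator norm. Therefore
\begin{equation}\label{e:Pi}
|A-A'|\le Cb\quad\Longrightarrow\quad|\det A|\le\Pi_b(A)\le(1+C)^n\,\Pi_b(A').
\end{equation}
Let $\cF_d\subset\operatorname{End}(\Lambda^*\C^n)$ be the span of the products of at most $d$ of the $E_{ij}$, including the identity. Write $\Lambda(A)$ for the map induced by $A$ on $\Lambda^*\C^n$. Then $\tr_s\Lambda(A)=\det(1-A)$.

\begin{lem}\label{l:alg}
For $U\in O(n)$, $S\in\cF_d$ and $0<b\le1$,
\[|\tr_s(\Lambda(U)S)|\le C_n\,|S|\,b^{-d}\,\Pi_b(1-U).\]
\end{lem}

\begin{proof}
For $d\ge n$ this follows from $\Pi_b\ge b^n$. Let $d<n$. Since $\cF_d$ is finite dimensional, it suffices to treat a product $S$ of $p\le d$ of the $E_{ij}$. Each $E_{ij}$ is the derivation induced by an elementary matrix. So, for suitable elementary matrices $B_1,\dots,B_p$,
\[\tr_s(\Lambda(U)S)=\partial_{z_1}\cdots\partial_{z_p}\big|_{z=0}\det(1-Ue^{z_1B_1}\cdots e^{z_pB_p}).\]
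For $|z_i|\le b$, the determinant is at most $C\Pi_b(1-U)$ in absolute value, by \eqref{e:Pi}. Apply Cauchy's estimate.
\end{proof}

We return to the setting of Section \ref{s:lift}. Let $c_0=c_0(n)\le1/100$ be a small constant. For a local isometry $\gamma:\cB_{3c_0}\to\cB_{8c_0}$, put $\xi(X)=\exp_X^{-1}\gamma(X)$. Let $U(X)$ be the orthogonal map given by $d\gamma_X$, followed by parallel transport back to $X$ along this geodesic.

\begin{lem}\label{l:geom}
For $b>0$, let $\Omega_b=\{X\in\cB_{2c_0}:|\xi(X)|\le b\}$. Then
\[\int_{\Omega_b}\Pi_b(1-U(X))\,dX\le C_n\,b^n.\]
\end{lem}

\begin{proof}
We may assume that $b\le1$ and that $\Omega_b$ contains a point $X_0$. Let $X(s)=\exp_{X_0}(se)$, $0\le s\le1$, be the geodesic to another point of $\Omega_b$. Then $|e|\le4c_0$. We work in a parallel frame along this geodesic.

Consider the family of geodesics $u\mapsto\exp_{X(s)}(u\xi)$, $0\le u\le1$. Its Jacobi field $J$ has $J(0)=e$, $J(1)=d\gamma(e)$ and $\nabla_uJ(0)=\xi'$, where the prime denotes $d/ds$. As $|\xi|$ is small and $|R|\le1$, we have $|J|\le C|e|$ and $|\nabla_u^2J|\le C|\xi|^2|e|$. The derivative of parallel transport in this family is an integral of curvature, and $d\gamma$ is parallel. Thus
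\[|\xi'-(U-1)e|\le C|e||\xi|,\qquad|U'|\le C|e||\xi|.\]
Put $\mu=\max_s|\xi|$ and $U_0=U(X_0)$. Integrating, we get
\[|U(s)-U_0|\le C|e|\mu,\qquad|\xi(s)-\xi(0)-s(U_0-1)e|\le C_1|e|\mu.\]
At $s=1$ this gives $|(U_0-1)e|\le2b+C_1|e|\mu$. Hence $\mu\le3b+2C_1|e|\mu$. If $16C_1c_0\le1$, then $\mu\le6b$. It follows that $|U(1)-U_0|\le Cb$ and $|(U_0-1)e|\le Cb$.

By \eqref{e:Pi}, the integrand is therefore at most $C\Pi_b(1-U_0)$. Moreover $\Omega_b$ lies in the image under $\exp_{X_0}$ of a subset of $\{|e|\le1,\ |(U_0-1)e|\le Cb\}$. So
\[\Vol\Omega_b\le C\prod_i\min\{1,\,b/\sigma_i(1-U_0)\}\le Cb^n/\Pi_b(1-U_0).\qedhere\]
\end{proof}

\subsection{Cancellation Under Collapse}

\begin{prop}\label{p:cancel}
Suppose that $|R|\le1$, $|\nabla^2f|\le1$ and $V\ge V_0\ge0$ on $B(p,1)$. Then, for $0<h\le1$,
\[\int_{B(p,c_0)}|\tr_sK_h(x,x)|\,dx\le C\big(e^{-V_0}+e^{-c/h^2}\big),\]
where $c$ and $C$ depend only on $n$.
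\end{prop}

\begin{proof}
\emph{Step 1: the lifted kernel.} Lift all data to $\cB_{1/2}$, and trivialize $\Lambda^*$ by radial parallel transport. Then $\nabla=d+\Gamma$. Here $\Gamma$ is skew-adjoint and takes values in $\cF_1$. It is a radial integral of the curvature, so $|\Gamma(X)|\le C|X|$. By \eqref{e:weitz}, $L\in\cF_1$ and $\cR\in\cF_2$. For $z\in\C$, let $P_z$ be the operator defined on $H^1_0(\cB_{1/2})$ by the form
\[q_z(u,u')=\int h^2\langle(d+z\Gamma)u,(d+\bar z\Gamma)u'\rangle+\langle(z^2h^2\cR+zhL+V)u,u'\rangle.\]
This form is a polynomial in $z$. The operator $P_1\ge0$ is the lift of $H_h$ with Dirichlet conditions. Let $k_z$ be the kernel of $e^{-P_z}$.

If $|z|\le2/h$ and $|d\psi|\le1/h$, the Cauchy-Schwarz inequality gives
\[\operatorname{Re}q_z(u,e^{2\psi}u)\ge(V_0-C)\|e^\psi u\|^2.\]
Hence $\|e^\psi e^{-sP_z}e^{-\psi}\|\le e^{(C-V_0)s}$. Take $\psi=d(X,\cdot)/h$, and apply \eqref{e:two} to $h^{-2}(P_z-V_0)$ at time $h^2$, with radii $h/10$. We obtain
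\begin{equation}\label{e:kz}
|k_z(X,Y)|\le\mathcal G(X,Y):=Ch^{-n}e^{-V_0}e^{-d(X,Y)/h}\qquad(X,Y\in\cB_{1/4},\ |z|\le2/h).
\end{equation}

The operator $P_0$ is scalar, and the coefficient of $z^i$ in $q_z$ takes values in $\cF_i$. By the Neumann series for the resolvent, the coefficient of $z^d$ in the entire function $e^{-P_z}$ is a sum of scalar operators tensored with elements of $\cF_d$. By Cauchy's formula and \eqref{e:kz}, this coefficient has on $\cB_{1/4}\times\cB_{1/4}$ a kernel $k^{(d)}$ with
\begin{equation}\label{e:kd}
k^{(d)}(X,Y)\in\cF_d,\qquad|k^{(d)}|\le(h/2)^d\,\mathcal G.
\end{equation}
Now sum Lemma \ref{l:alg} over $d$, with $b=h$. Since $k_1=\sum_dk^{(d)}$, we get, for all $U\in O(n)$,
\begin{equation}\label{e:loop}
|\tr_s(\Lambda(U)k_1(X,Y))|\le C\,\mathcal G(X,Y)\,\Pi_h(1-U).
\end{equation}
This holds almost everywhere, and hence everywhere by continuity.

\emph{Step 2: the sum over loops.} We use finite propagation speed, as in \cite{CGT}. Let $\beta$ be an even cutoff, supported in $(-1,1)$ and equal to $1$ on $[-\frac12,\frac12]$. Write $e^{-\lambda^2}=\Phi(\lambda)+\Psi(\lambda)$, where
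\[\Phi(\lambda)=(4\pi)^{-1/2}\int_\R\beta(hs/c_0)e^{-s^2/4}\cos(s\lambda)\,ds.\]
Integration by parts gives $|\Psi(\lambda)|\le Ce^{-c/h^2}(1+\lambda^2)^{-n}$.

The wave equations of $H_h$ and $P_1$ have propagation speed $h$, and $\pi^*$ maps solutions to solutions. Let $X\in\cB_{2c_0}$ and $x=\pi(X)$. By local uniqueness for the wave equation, and with fibres identified by $d\pi$,
\[\Phi(\sqrt{H_h})(x,x)=\sum_{Y\in\pi^{-1}(x),\ d(X,Y)\le c_0}\Phi(\sqrt{P_1})(X,Y).\]
By \eqref{e:count} and \eqref{e:N}, this sum has at most $C/v(p,1)$ terms.

Since $H_h\ge0$, estimate \eqref{e:two} gives $\tr e^{-sH_h}(x,x)\le C(h\min\{\sqrt s,1\})^{-n}/v(p,1)$. Integrating against $s^{n-1}e^{-s}ds$, we find $\tr(1+H_h)^{-n}(x,x)\le Ch^{-n}/v(p,1)$. In the same way, $\tr(1+P_1)^{-n}(Y,Y)\le Ch^{-n}$ on $\cB_{1/4}$. By the spectral theorem and the Cauchy-Schwarz inequality, these bounds control the kernels of $\Psi(\sqrt{H_h})$ and $\Psi(\sqrt{P_1})$. After decreasing $c$, we conclude that
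\begin{equation}\label{e:sum}
\Big|K_h(x,x)-\sum_{Y\in\pi^{-1}(x),\ d(X,Y)\le c_0}k_1(X,Y)\Big|\le\frac{Ce^{-c/h^2}}{v(p,1)}.
\end{equation}

\emph{Step 3: integration.} Let $q\in\pi^{-1}(p)\cap\cB_{5c_0}$. Define $\gamma_q(X)$ as the endpoint of the lift, starting at $q$, of the geodesic $s\mapsto\pi(sX)$. Since $\pi\circ\gamma_q=\pi$, this is a local isometry $\cB_{3c_0}\to\cB_{8c_0}$. Lifting the same geodesic backwards from $Y$ shows that each $Y$ in \eqref{e:sum} equals $\gamma_q(X)$ for some such $q$.

In the radial frame, the fibre at $Y$ is identified with the fibre at $X$ by $\Lambda(\hat U_q^{\,t})$, where $\hat U_q(X)$ is the matrix of $d\gamma_q$. So \eqref{e:loop} and \eqref{e:sum} give
\[|\tr_sK_h(x,x)|\le Ce^{-V_0}\sum_qh^{-n}e^{-|\xi_q(X)|/h}\,\Pi_h(1-\hat U_q(X))+\frac{Ce^{-c/h^2}}{v(p,1)}.\]
Because $\Gamma$ is bounded, $|\hat U_q-U_q|\le C|\xi_q|$. On the set $\{(j-1)h\le|\xi_q|<jh\}$ we therefore have $\Pi_h(1-\hat U_q)\le C\Pi_{jh}(1-U_q)$. By Lemma \ref{l:geom}, each summand has integral over $\cB_{2c_0}$ at most $C\sum_{j\ge1}e^{-j}j^n$.

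By \eqref{e:count}, each point of $B(p,c_0)$ has at least $N_{c_0}$ preimages in $\cB_{2c_0}$. Hence
\[N_{c_0}\int_{B(p,c_0)}|\tr_sK_h|\le CN_{5c_0}\,e^{-V_0}+\frac{Ce^{-c/h^2}}{v(p,1)}.\]
The proposition follows from \eqref{e:N}.
\end{proof}

\subsection{Proof of Theorem \ref{t:index}(a)}

\emph{The pointwise limit.} The convergence $\tr_sK_h(p,p)\to e_f(p)$ is a known local statement \cite{BZ,DY2}. We recall Getzler's computation in order to fix the signs. After scaling, we may assume that $\inj(p)\ge1$ and that Proposition \ref{p:cancel} applies at $p$. Then $K_h(p,p)=k_1(0,0)+O(h^\infty)$, by \eqref{e:sum}.

Put $z=\zeta/h$ and dilate the coordinates by $1/h$. Since $\Gamma(0)=0$, the coefficients of $P_z$ converge locally smoothly to those of $\Delta_{\R^n}+V(p)+\zeta L(p)+\zeta^2\cR(p)$. The uniform bounds of Step 1 and interior parabolic estimates give
\[h^nk_{\zeta/h}(0,0)\to(4\pi)^{-n/2}e^{-V(p)}e^{-\zeta L(p)-\zeta^2\cR(p)}\qquad(|\zeta|\le2).\]
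Expanding $\det(1-A)$ shows that $\tr_s$ vanishes on $\cF_{n-1}$, and that
\[\tr_s(E_{i_1j_1}\cdots E_{i_nj_n})=\int^B\prod_{\alpha=1}^n(-e^{i_\alpha}\otimes e^{j_\alpha}).\]
By \eqref{e:kd}, the terms with $d>n$ tend to zero. So the limit of $\tr_sk_1(0,0)$ is the supertrace of the coefficient of $\zeta^n$ above. Under the substitution $E_{ij}\mapsto-e^i\otimes e^j$, the leading part of $-L$ becomes $2\tilde\nabla^2f$. By the Bianchi identity, $-\cR$ becomes $2\tilde R$. The limit is thus
\[(4\pi)^{-n/2}e^{-V}\int^B\exp(2\tilde\nabla^2f+2\tilde R)=e_f(p).\]
By Theorem \ref{t:point}(a), $K_h(x,x)$ has an expansion in powers of $h$ that is uniform on compact sets. So the convergence is uniform on compact sets.

\emph{A covering.} Put $\rho(x)=\min\{r(x),\,c_1w(x)^{-2}\}$, where $c_1=1/(4+4C_0)$. On $B(x,\rho(x))$ we have $w\le2w(x)$, $|R|\le\rho(x)^{-2}$ and $|\nabla^2f|\le\rho(x)^{-1}$. In particular $|\nabla f|$ differs from $|\nabla f(x)|$ by at most $1$ there. Choose points $p_i$, with $\rho_i=\rho(p_i)$, such that the balls $B_i=B(p_i,c_0\rho_i)$ cover $M$ and the balls $B(p_i,c_0\rho_i/5)$ are disjoint. Write $V_i=V(p_i)$ and $w_i=w(p_i)$.

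For $x\in B_i$ we have $\rho_i/2\le r(x)\le Cw_i^2\rho_i$. The Bishop-Gromov inequality then gives
\begin{equation}\label{e:vol}
v(x,r(x))\le Cw_i^{2n}\,v(p_i,c_0\rho_i/5),\qquad v(x,\min\{h,r(x)\})\ge c\min\{1,h/\rho_i\}^n\Vol B_i.
\end{equation}
Fix $s_f<s<s'<a<1$. By the first inequality,
\begin{equation}\label{e:series}
\sum_ie^{-s'V_i}\le C\sum_iw_i^{-2n}e^{-s(\sqrt{V_i}+1)^2}\le CI(s)<\infty.
\end{equation}
In particular $V\to\infty$ at infinity.

\emph{Domination.} Take $\lambda$ from \eqref{e:near}. We claim that, for all $i$ and all small $h$,
\begin{equation}\label{e:dom}
\int_{B_i\cap\{V\le\lambda/h\}}|\tr_sK_h(x,x)|\,dx\le Ce^{-s'V_i}.
\end{equation}
Replacing $(g,f,h)$ by $(g/\rho_i^2,\,f/\rho_i,\,h/\rho_i)$ leaves $H_h$, $V$ and the measure $\tr_sK_h\,dx$ unchanged. Let $C_2\ge1$ be a large constant. If $\rho_i/h\ge C_2w_i$, then Proposition \ref{p:cancel} bounds the integral by
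\[C\big(e^{-(\sqrt{V_i}-1)_+^2}+e^{-cC_2^2w_i^2}\big)\le Ce^{-s'V_i}.\]
If $\rho_i/h<C_2w_i$, we use $|\tr_sK_h|\le\tr K_h$. Then \eqref{e:near} and \eqref{e:vol} bound the integral by $Cw_i^ne^{-a(\sqrt{V_i}-1)_+^2}\le Ce^{-s'V_i}$. This proves \eqref{e:dom}.

Letting $h\to0$ in \eqref{e:dom}, we get $\int_{B_i}|e_f|\le Ce^{-s'V_i}$. So $e_f$ is integrable. The set $\{V>\lambda/h\}$ is negligible by Proposition \ref{p:tail}. Convergence in $L^1$ now follows from uniform convergence on each $B_i$, together with \eqref{e:series} and \eqref{e:dom}.

\emph{The index.} Let $T>nc_f$. By \eqref{e:weitz}, the graph norm of $D_T$ is equivalent to $\|(d+d^*)u\|+\|wu\|$. So the domain does not depend on $T$. It embeds compactly in $L^2$, because $V\to\infty$. Thus $D_T$ is a norm continuous Fredholm family, and its index is constant. For small $h$, the McKean-Singer formula identifies this index with $\int_M\tr_sK_h(x,x)\,dx$. Let $h\to0$. \qed

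\section{Sharpness}

\subsection{The Remainder}\label{s:mehler}

Take $M=\R$ and $f=x^2/2$, and put $u=tT$. On functions, Mehler's formula reads
\[(4\pi t)^{1/2}e^{tT^2x^2}K_{Tf}(t,x,x)=\Big(\frac{2u}{\sinh2u}\Big)^{1/2}\exp\big(u+Tx^2(u-\tanh u)\big).\]
The Taylor series in $t$ of the right side is $\sum t^j\Theta_{T,j}(x,x)$. Write $j=3p+i$ with $i\in\{0,1,2\}$. The coefficient of $T^{j+p}x^{2p}$ in $\Theta_{T,j}$ is $3^{-p}/p!$ times $1$, $1$ or $\frac16-\frac{2p}5$, respectively. It never vanishes.

At $T=t^{-1/2}$ this monomial contributes a multiple of $t^{\lceil2j/3\rceil/2}x^{2p}$, and no other $j$ contributes to that monomial. So, for all but finitely many $x$, the remainder after $k$ terms has exact order $t^{(\nu_k-1)/2}$. This is the order in Theorem \ref{t:point}. It is $t^{k/3+O(1)}$, whereas the arXiv version of \cite{DY2} states $t^{(2-\kappa)k/3+O(1)}$.

At $x=0$ the remainder is $t^{-1/2}$ times a nonzero analytic function of $tT$. So the expansion is not asymptotic when $tT$ is held at a generic positive value.

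\subsection{Proof of Theorem \ref{t:sharp}(a)}

Write the hyperbolic metric as $d\rho^2+\sinh^2\!\rho\,d\varphi^2$. Let $f$ be smooth and radial, with $f=\frac23\rho^{3/2}$ for $\rho\ge1$. This triple is $0$-regular. Since $V=\rho$ for $\rho\geq1$, we have $s_f=1$. Moreover
\[e_f\sinh\rho=\frac{e^{-f'^2}}{\pi}\Big(f'f''\cosh\rho-\frac12\sinh\rho\Big)=-\frac1{2\pi}\big(e^{-f'^2}\cosh\rho\big)'.\]
For $\rho\ge1$ this equals $e^{-2\rho}/2\pi$, so $e_f$ is integrable. Its integral is $1-\lim_{\rho\to\infty}e^{-\rho}\cosh\rho=\frac12$. \qed

\subsection{Proof of Theorem \ref{t:sharp}(b)}

The mapping torus of a hyperbolic torus automorphism is a classical example in which twisting $d$ by a nowhere vanishing closed $1$-form can leave nonzero cohomology. We place long, thin pieces of its cyclic cover in $\R^n$.

\emph{A tube.} Write points of $\R^n$ as $(s,z)\in\R\times\R^{n-1}$. Choose $A\in SL_2(\mathbb Z)$ and a nonzero constant $1$-form $\alpha$ on the torus $\mathbb T^2$ with $A^*\alpha=\mu\alpha$, $\mu>1$. By Whitney's theorem, the mapping torus of $A$ embeds in $\R^{n-1}$. Restricting to its fibres gives a smooth family of embeddings $\iota_s:\mathbb T^2\to\R^{n-1}$ with $\iota_{s+1}=\iota_s\circ A$. After a dilation, each image has a tubular neighborhood of radius $4$.

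Put $\hat s=\sqrt{1+s^2}$, and let $\rho(s,z)$ be the distance from $z$ to $\iota_{\hat s}(\mathbb T^2)$. Define $P:\{\rho<4\}\to\mathbb T^2$ as the nearest point projection followed by $\iota_{\hat s}^{-1}$. Increasing $\hat s$ by $1$ replaces $P$ by $A^{-1}P$. Hence the closed form $\vartheta=P^*\alpha$ satisfies
\[|\vartheta|\le C\mu^{-|s|}\quad\text{on }\{\rho\le3\}.\]
This form is not exact on $\{\rho<1,\,|s|<1\}$. By Poincar\'e duality, there is a closed $(n-1)$-form $\zeta$, compactly supported in that set, with $\int\vartheta\wedge\zeta=1$.

Let $\phi$ be a smooth function of $\rho$ with values in $[-1,0]$, equal to $-1$ for $\rho\le1$ and to $0$ for $\rho\ge2$. By periodicity in $\hat s$, all its derivatives are bounded. Since $|\nabla_z\rho|=1$, we have $|\partial_s\phi|\le C|\nabla_z\phi|$. Choose $\beta\in C_c^\infty(\R;[0,1])$ with $\beta=1$ on $[-1,1]$ and $|\beta'|\le\frac12$. For $l\ge2$ put
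\[F_l=s+l\,\beta(s/l)\,\phi.\]
Then $|\partial_sF_l|+C|\nabla_zF_l|\ge\frac12$. Therefore
\begin{equation}\label{e:F}
|\nabla F_l|\ge c,\qquad|\nabla^mF_l|\le C_m\,l\quad(m\geq1).
\end{equation}

Let $\omega=\chi_1(\rho)\chi_2(s)\vartheta$. Here $\chi_1$ passes from $1$ to $0$ on $2\le\rho\le3$, and $\chi_2$ does so on $l-1\le|s|\le l$, both with uniformly bounded derivative. For $0<\lambda\le\frac12\ln\mu$, define the $1$-forms
\[u=e^{-\lambda F_l}\omega,\qquad u'=\pm e^{\lambda F_l}*\zeta,\]
with the sign chosen so that $\langle u,u'\rangle=1$. Then $d^*_{\lambda F_l}u'=0$. As $F_l=s-l$ on the support of $\zeta$, we have $\|u'\|\le Ce^{-\lambda l}$.

Next, $d_{\lambda F_l}u=e^{-\lambda F_l}d\omega$. Where $2\le\rho\le3$, we have $F_l=s$, so this form is $O(e^{-\lambda s}\mu^{-|s|})$. Where $l-1\le|s|\le l$, it is $O(e^{2\lambda l}\mu^{-l})=O(1)$. It vanishes elsewhere. Thus
\begin{equation}\label{e:quasi}
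\|d_{\lambda F_l}u\|\,\|u'\|\le Ce^{-\lambda l}.
\end{equation}

\emph{The function.} For $j\ge j_0$, with $j_0$ large, put
\[A_j=10j,\qquad x_j=(A_j,0),\qquad p_j=\frac1{A_j\ln A_j},\qquad l_j=\ln^3A_j.\]
Let $\chi$ be a cutoff equal to $1$ on $B(0,1)$ and supported in $B(0,2)$. Set
\[f_0=\tfrac12|x|^2-\tfrac12\sum_{j\geq j_0}\chi(x-x_j)|x-x_j|^2.\]
On $B(x_j,1)$ this function is affine, with gradient $(A_j,0)$. Define $f=f_0$ outside these balls, and on $B(x_j,1)$ define
\[f(x)=f_0(x_j)+A_jp_j\,F_{l_j}\big((x-x_j)/p_j\big).\]
The difference $f-f_0$ is supported within distance $Cp_jl_j\to0$ of $x_j$. So $f$ is smooth. By \eqref{e:F}, on $B(x_j,1)$ we have $|\nabla f|\ge cA_j$ and $|\nabla^mf|\le C_mA_j^m\ln^{m+2}A_j$. Elsewhere $\nabla f-x$ and the higher derivatives of $f$ are bounded. This gives the bounds in the theorem.

\emph{The spectrum.} Fix $T>0$. Near $x_j$, the rescaled operator $d_{Tf}$ is $p_j^{-1}d_{\lambda F_{l_j}}$ with $\lambda=T/\ln A_j$. For large $j$, \eqref{e:quasi} therefore provides $1$-forms $u_j,u_j'$ supported in $B(x_j,1)$ such that
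\[\|u_j'\|=1,\quad\langle u_j,u_j'\rangle=1,\quad d_{Tf}^*u_j'=0,\quad\|d_{Tf}u_j\|\le Cp_j^{-1}e^{-T\ln^2A_j}\longrightarrow0.\]
Suppose that $0$ is not in the essential spectrum. Then $\ker\Box_{Tf}$ is finite dimensional, and $\Box_{Tf}\ge\nu>0$ on its orthogonal complement. We can choose a finite combination $u'=\sum c_ju_j'$ of unit norm, orthogonal to the kernel, using only arbitrarily large $j$. Put $u=\sum c_ju_j$. Since $d^*_{Tf}u'=0$, we have $u'=d_{Tf}^*d_{Tf}\Box_{Tf}^{-1}u'$. Hence
\[1=\langle u,u'\rangle=\langle d_{Tf}u,\,d_{Tf}\Box_{Tf}^{-1}u'\rangle\le\nu^{-1/2}\max_{c_j\neq0}\|d_{Tf}u_j\|.\]
The right side is arbitrarily small, which is a contradiction. \qed

\section{Applications to Landau-Ginzburg Models}\label{s:LG}

For fixed $T$, small-time heat trace expansions were obtained in \cite{FF} for quasi-homogeneous polynomials whose weights differ by less than $\frac13$, and in \cite{DY2} for homogeneous polynomials. The next result has no such restriction. Its hypothesis is the strong tameness condition of \cite{Fan}.

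\begin{thm}
Let $f$ be a real polynomial on $\R^n$ such that $V\to\infty$ and $|\nabla^2f|=o(V)$ at infinity. On forms of each degree, as $t\to0$,
\[\Tr e^{-t\Box_f}\sim\sum_{i\ge0}t^{\alpha_i}P_i(\ln t),\]
where the $\alpha_i$ are rational numbers increasing to $\infty$ and the $P_i$ are polynomials. In particular, the spectral zeta function extends meromorphically to $\C$.

This applies to $f=\operatorname{Re}F$ for every quasi-homogeneous holomorphic polynomial $F$ with an isolated critical point and weights $q_i\in(0,\frac12]$. Thus it applies to every nondegenerate one.
\end{thm}

\begin{proof}
A semialgebraic function of one variable that tends to $0$ at infinity decays at least like a negative power. Applied to $\max_{V=\lambda}|\nabla^2f|/\lambda$ and to $\max_{|x|=\lambda}1/V$, this shows that $f$ is $\kappa$-tame for some $\kappa<1$, and that $\int w^{-2N}<\infty$ for some $N$. On $B(x,cw(x)^{-\kappa})$ we have $|df|\le2w(x)$. All norms on polynomials of bounded degree are equivalent, so $|\nabla^idf|\le C_iw^{1+i\kappa}$. Hence the triple is $\kappa$-regular.

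For $T=1$ and $t\le1$ we have $\eta=t^{(1-\kappa)/2}$. By \eqref{e:absorb}, for small $t$,
\[e^{-\td_1(t,x,x)/2}\le C(1+tV)^{-N}\le Ct^{-N}w^{-2N}.\]
Theorem \ref{t:point}(b) now gives, with $\Theta_j=\Theta_{T,j}|_{T=1}$,
\[\Tr e^{-t\Box_f}=(4\pi t)^{-n/2}\sum_{j\le k}t^j\int_{\R^n}e^{-tV}\tr\Theta_j(x,x)\,dx+O\big(t^{(1-\kappa)\nu_k/2-N-n/2}\big).\]
The last exponent tends to $\infty$ with $k$, and each $\tr\Theta_j(x,x)$ is a polynomial. So it remains to expand
\[\int_{\R^n}e^{-tV}Q\,dx=t\int_0^\infty e^{-t\lambda}J(\lambda)\,d\lambda,\qquad J(\lambda)=\int_{\{V\le\lambda\}}Q\,dx,\]
for a polynomial $Q$.

By the theorem of Comte, Lion and Rolin \cite{CLR}, the volume of the bounded fibres of a globally subanalytic family is a polynomial in globally subanalytic functions of the parameter and their logarithms. The function $J$ is a difference of two such volumes. Globally subanalytic functions of one variable have Puiseux expansions at infinity. Hence $J$ has an asymptotic expansion in decreasing rational powers of $\lambda$, multiplied by polynomials in $\ln\lambda$. Its Laplace transform therefore has an expansion of the stated form as $t\to0$. The claim on the zeta function follows by taking the Mellin transform.

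For the last assertion, put $\varrho=\sum|z_i|^{1/q_i}$. For $\varrho\ge1$, quasi-homogeneity and the isolated critical point give
\[|\partial F|^2\ge c\varrho^{2-2\max q_i}\ge c\varrho,\qquad|\partial^2F|\le C\varrho^{1-2\min q_i}.\]
So $\operatorname{Re}F$ satisfies the hypothesis.
\end{proof}

\begin{rem}
The argument does not decide whether logarithms actually occur for quasi-homogeneous $F$. The expansion of \cite{FF}, for restricted weights, is stated in pure powers of $t$.
\end{rem}

\begin{thebibliography}{99}
\bibitem{AS} D. G. Aronson and J. Serrin, Local behavior of solutions of quasilinear parabolic equations, \emph{Arch. Rational Mech. Anal.} 25 (1967).
\bibitem{BZ} J.-M. Bismut and W. Zhang, An extension of a theorem by Cheeger and M\"uller, \emph{Ast\'erisque} 205 (1992).
\bibitem{BDY} M. Braverman, X. Dai and J. Yan, The classical Weyl law for Schr\"odinger operators on complete Riemannian manifolds, arXiv:2605.07200.
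\bibitem{BK} P. Buser and H. Karcher, Gromov's almost flat manifolds, \emph{Ast\'erisque} 81 (1981).
\bibitem{CGT} J. Cheeger, M. Gromov and M. Taylor, Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds, \emph{J. Differential Geom.} 17 (1982).
\bibitem{Ch} P. R. Chernoff, Essential self-adjointness of powers of generators of hyperbolic equations, \emph{J. Funct. Anal.} 12 (1973).
\bibitem{CLR} G. Comte, J.-M. Lion and J.-P. Rolin, Nature log-analytique du volume des sous-analytiques, \emph{Illinois J. Math.} 44 (2000).
\bibitem{DY1} X. Dai and J. Yan, Witten deformation for noncompact manifolds with bounded geometry, arXiv:2005.04607.
\bibitem{DY2} X. Dai and J. Yan, Witten deformation on non-compact manifolds: heat kernel expansion and local index theorem, arXiv:2011.05468.
\bibitem{DY3} X. Dai and J. Yan, Weyl law for Schr\"odinger operators on noncompact manifolds, heat kernel, and Karamata-Hardy-Littlewood theorem, arXiv:2504.15551.
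\bibitem{Da} E. B. Davies, \emph{Heat Kernels and Spectral Theory}, Cambridge University Press, 1989.
\bibitem{Ei} J. Eichhorn, The boundedness of connection coefficients and their derivatives, \emph{Math. Nachr.} 152 (1991).
\bibitem{Fan} H. Fan, Schr\"odinger equations, deformation theory and $tt^*$-geometry, arXiv:1107.1290.
\bibitem{FF} H. Fan and H. Fang, Torsion type invariants of singularities, arXiv:1603.06530.
\bibitem{Ge} E. Getzler, A short proof of the local Atiyah-Singer index theorem, \emph{Topology} 25 (1986).
\bibitem{Hs} E. P. Hsu, \emph{Stochastic Analysis on Manifolds}, American Mathematical Society, 2002.
\bibitem{LY} P. Li and S.-T. Yau, On the parabolic kernel of the Schr\"odinger operator, \emph{Acta Math.} 156 (1986).
\bibitem{Li} G. M. Lieberman, \emph{Second Order Parabolic Differential Equations}, World Scientific, 1996.
\bibitem{MQ} V. Mathai and D. Quillen, Superconnections, Thom classes, and equivariant differential forms, \emph{Topology} 25 (1986).
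\bibitem{Pa} V. K. Patodi, Curvature and the eigenforms of the Laplace operator, \emph{J. Differential Geom.} 5 (1971).
\bibitem{Si} B. Simon, \emph{Trace Ideals and Their Applications}, 2nd ed., American Mathematical Society, 2005.
\bibitem{Wi} E. Witten, Supersymmetry and Morse theory, \emph{J. Differential Geom.} 17 (1982).
\end{thebibliography}

\end{document}
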